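\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand\dist{\mathrm{dist}}

\newcommand\PolyCoords{%
\coordinate (y) at (125:1); \coordinate (a3) at (165:1);
\coordinate (a2) at (200:1); \coordinate (a1) at (235:1);
\coordinate (a0) at (270:1); \coordinate (z1) at (310:1);
\coordinate (z2) at (350:1); \coordinate (z3) at (30:1);}
\newcommand\PolyBorder{%
\draw (y)--(a3) (a0)--(z1)--(z2)--(z3);
\draw[ultra thick] (a3)--(a2)--(a1)--(a0);
\draw[dashed] (z3) arc (30:125:1);
\node at (125:1.15) {$y$}; \node at (165:1.17) {$a_3$};
\node at (200:1.17) {$a_2$}; \node at (235:1.17) {$a_1$};
\node at (270:1.15) {$a_0$}; \node at (310:1.17) {$z_1$};
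\node at (350:1.17) {$z_2$}; \node at (30:1.17) {$z_3$};}

\begin{document}

\title{A short proof of a lower bound on the rotation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof that, for every~$n$, some two binary trees
of size~$n$ lie at rotation distance at least $2n-\lceil 2\sqrt n\,\rceil$. This
contains Dehornoy's $2n-O(\sqrt n)$ bound, with a better constant.
\end{abstract}

\maketitle

A \emph{rotation} in a finite binary rooted tree replaces a subtree of the
form~$x(yz)$ with~$(xy)z$, or conversely. The \emph{rotation distance} between
two trees of the same size, that is, with the same number of inner nodes, is the
least number of rotations leading from one to the other. We write $d(n)$ for its
largest value on trees of size~$n$. This number is the diameter of an
associahedron, and also the largest flip distance between triangulations of a
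convex $(n+2)$-gon.

Sleator, Tarjan, and Thurston~\cite{STT} showed that $d(n)\le 2n-6$ holds for
$n\ge 11$, and used hyperbolic volume to obtain equality for large~$n$.
Dehornoy~\cite{Deh} proved combinatorially that $d(n)\ge 2n-2\sqrt{2n}+1$ holds
for $n=2m^2$, by tracking eleven families of rotations. Pournin~\cite{Pou} then
established $d(n)=2n-6$ for all $n\ge 11$, through a four-branch recursion
involving three families of pairs of triangulations. Another approach is to put
weights on triangles. It was outlined by Mathieu and Thurston~\cite{MaT}, and
Doyle, Ellison, and Wang~\cite{DEW} reached the exact value with explicit
weights, whose required inequalities they check by computer.

Our purpose is to show that Dehornoy's theorem needs much less: one looks at the
two diagonals of a quadrilateral, and repeats a single construction. The
argument is self-contained and gives a little more.

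\begin{thrm*}
For every $n\ge 1$, we have $d(n)\ge 2n-\lceil 2\sqrt n\,\rceil$. In particular,
$d(n)\ge 2n-2\sqrt{2n}+1$ holds for $n=2m^2$.
\end{thrm*}

Here is the idea. Suppose that one of two triangulations contains a fan of
$p$~edges. We insert $p$ new vertices next to the centre of the fan, so that the
fan opens into a zigzag, and we cover the new vertices with a fan in the
\emph{other} triangulation. Two elementary counts show that the distance
increases by at least~$2p-1$. As there is again a fan, we can start over. Taking
$p$ close to~$\sqrt n$ gives the theorem.

Several ingredients come from earlier work. Collapsing part of the polygon and
counting the flips that vanish is the method of~\cite[Section~4]{Deh}
and~\cite[Section~2]{Pou}. The closest relatives of our Key Lemma are due to
Pournin, \cite[Lemma~3]{Cyc} and~\cite[Theorem~4.2]{Ecc}. They gain two flips
per deleted vertex by removing ears one at a time, and~\cite{Cyc} applies this
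to fans and zigzags to bound the diameter of cyclohedra, also with a square root
error. Zigzags shifted by~$\sqrt n$ occur in~\cite{MaT}. What we add is the
direct count behind the Key Lemma, and the alternating construction that makes
this one lemma sufficient.

Section~\ref{S:Setting} fixes the terminology, Section~\ref{S:Collapsing} is
devoted to collapsing and to the Key Lemma, and Section~\ref{S:Bound} contains
the construction.

\section{From trees to triangulations}
\label{S:Setting}

All polygons are convex, and only the cyclic order of their vertices matters. A
\emph{triangulation} of an $(n+2)$-gon is the set of the $n$~triangles cut out
by $n-1$ noncrossing diagonals; we call $n$ its \emph{size}. If $t,u,v,w$ are
vertices in cyclic order, exchanging the pairs of triangles
\begin{equation}
\label{E:Flip}
\{tuv,\ tvw\}\quad\longleftrightarrow\quad\{tuw,\ uvw\},
\end{equation}
in either direction, is a \emph{flip} in the quadrilateral~$tuvw$. We denote by
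$\dist(T,T')$ the least number of flips transforming $T$ into~$T'$.

Choose one side of the polygon as a root. Viewing the triangles as inner nodes
and the other sides as leaves identifies triangulations of size~$n$ with trees
of size~$n$, and flips with rotations~\cite{STT}. So $d(n)$ is the maximum of
$\dist(T,T')$ over triangulations of an $(n+2)$-gon, and we work with
triangulations from now on.

\section{Collapsing an interval}
\label{S:Collapsing}

\subsection{Collapsing}

An \emph{interval} of a polygon is a set of two or more consecutive vertices
that omits at least two vertices.

\begin{defi}
For $T$ a triangulation and $I$ an interval, $T/I$ is obtained from~$T$ by
deleting every triangle with at least two vertices in~$I$, and merging $I$ into
a single vertex.
\end{defi}

The result is a triangulation of the smaller polygon. Indeed, for $I=\{u,v\}$,
we remove the triangle~$uvw$ that contains the side~$uv$, and close the gap by
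gluing $uw$ to~$vw$. A longer interval is collapsed by doing this for each of its
sides in turn.

\subsection{The effect of a flip}

\begin{defi}
Let $I$ be an interval. A \emph{bridge} is a triangle with exactly two vertices
in~$I$, and its third vertex is its \emph{apex}. The \emph{type} of a flip is
the number of vertices of its quadrilateral that lie in~$I$.
\end{defi}

\begin{lemm}
\label{L:Flip}
Assume that a flip of type~$k$ transforms $T$ into~$T'$.

$(i)$ For $k\le 1$, the triangulations $T/I$ and $T'/I$ differ by one flip. For
$k\ge 2$, they are equal.

$(ii)$ The number of bridges changes only for $k=3$, and then by one.

$(iii)$ The set of apexes of bridges changes only for $k=2$, and then it gains
at most one element.
\end{lemm}

\begin{proof}
As the vertices of~$I$ are consecutive, we can write the flip as
in~\eqref{E:Flip} so that the first~$k$ of $t,u,v,w$ are those lying in~$I$.

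For $k\le 1$, none of the four triangles is a bridge, and all survive the
collapse.

For $k=2$, the bridge~$tuv$ is exchanged with the bridge~$tuw$, and both are
deleted. The triangles $tvw$ and~$uvw$ are not bridges, and they collapse to the
same triangle.

For $k=3$, the bridge~$tvw$ is exchanged with the two bridges $tuw$ and~$uvw$,
and all three have apex~$w$. The triangle~$tuv$ is not a bridge. All four
triangles are deleted.

For $k=4$, none of the four triangles is a bridge, and all are deleted.
\end{proof}

\subsection{The Key Lemma}

Thus no flip can both add a bridge and add an apex, and a flip that does either
vanishes when $I$ is collapsed.

\begin{lemm}[{\bf Key Lemma}]
\label{L:Key}
Let $I$ be an interval. Assume that $T$ has exactly one bridge, with apex~$y$,
and that $T'$ has $p$~bridges whose apexes are distinct from one another and
from~$y$. Then we have
\begin{equation}
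\dist(T,T')\ge\dist(T/I,T'/I)+2p-1.
\end{equation}
\end{lemm}

\begin{proof}
Take a shortest sequence of flips from~$T$ to~$T'$. The number of bridges rises
from~$1$ to at least~$p$, so, by Lemma~\ref{L:Flip}$(ii)$, at least $p-1$ flips
have type~$3$. At least $p$ new apexes appear, so, by
Lemma~\ref{L:Flip}$(iii)$, at least $p$ flips have type~$2$. By
Lemma~\ref{L:Flip}$(i)$, collapsing~$I$ gives a sequence of flips from~$T/I$
to~$T'/I$ that is shorter by at least $(p-1)+p$.
\end{proof}

\section{A lower bound in $2n-2\sqrt n+O(1)$}
\label{S:Bound}

\subsection{The main estimate}

\begin{prop}
\label{P:Main}
For $1\le p\le n$, we have $d(n)\ge 2n-p-\lceil n/p\rceil$.
\end{prop}

\begin{proof}[Proof of the Theorem from Proposition~\ref{P:Main}]
Put $k=\lceil 2\sqrt n\,\rceil$ and $p=\lfloor k/2\rfloor$, so that
$1\le p\le n$ holds. We have $p(k-p)=\lfloor k^2/4\rfloor\ge n$, hence
$p+\lceil n/p\rceil\le k$, and therefore $d(n)\ge 2n-k$. For $n=2m^2$ with
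$m\ge1$, we have $k\le 3m\le 4m-1=2\sqrt{2n}-1$.
\end{proof}

\subsection{Opening a fan}

\begin{defi}
A triangulation \emph{has a $p$-fan} if there are $p+2$ distinct vertices
$y,a,z_1,\dots,z_p$, consecutive in one direction or the other, such that it
contains the triangles $az_jz_{j+1}$ for $1\le j<p$.
\end{defi}

A triangulation with a $p$-fan also has an $r$-fan for $1\le r\le p$.

\begin{lemm}
\label{L:Step}
Let $S,S'$ be triangulations of an $(n+2)$-gon such that $S'$ has a $p$-fan.
Then there are triangulations $T,T'$ of an $(n+p+2)$-gon such that $T$ has a
$p$-fan and
\begin{equation}
\label{E:Step}
\dist(T,T')\ge\dist(S,S')+2p-1.
\end{equation}
\end{lemm}

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.7, font=\small]
\begin{scope}
\PolyCoords
\fill[black!15] (y)--(a0)--(z1)--(z2)--(z3) arc (30:125:1) --cycle;
\draw (a0)--(y) (a0)--(a3) (a0)--(a2);
\PolyBorder
\node at (barycentric cs:y=1,a3=1,a0=1) {$*$};
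\node at (-1.2,0.95) {$T$};
\end{scope}
\begin{scope}[xshift=3.3cm]
\PolyCoords
\fill[black!15] (y)--(a3)--(z3) arc (30:125:1) --cycle;
\draw (z1)--(a1)--(z2)--(a2)--(z3)--(a3);
\PolyBorder
\node at (barycentric cs:a0=1,a1=1,z1=1) {$*$};
\node at (barycentric cs:a1=1,a2=1,z2=1) {$*$};
\node at (barycentric cs:a2=1,a3=1,z3=1) {$*$};
\node at (-1.2,0.95) {$T'$};
\end{scope}
\end{tikzpicture}
\caption{\sf\small The construction of Lemma~\ref{L:Step} for $p=3$. The grey
parts are copied from $S$ and~$S'$, the interval~$I$ is drawn in bold, and the
bridges are starred.}
\label{F:Step}
\end{figure}

\begin{proof}
(See Figure~\ref{F:Step}.) Let $y,a,z_1,\dots,z_p$ be the vertices of the fan
of~$S'$. Replace $a$ with an interval $I=\{a_0,\dots,a_p\}$, so that the
boundary of the new polygon reads
$$\dots,\ y,\ a_p,\ \dots,\ a_1,\ a_0,\ z_1,\ \dots,\ z_p,\ \dots$$

To define~$T$, take the triangles of~$S$, with $a$ renamed~$a_0$. The part left
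uncovered is the polygon $ya_p\cdots a_0$, which we fill with the triangles
$$ya_pa_0\qquad\text{and}\qquad a_0a_ja_{j+1}\quad(1\le j<p).$$
Then $T/I=S$ holds, and the only bridge of~$T$ is~$ya_pa_0$, with apex~$y$.
Moreover, the vertices $z_1,a_0,a_1,\dots,a_p$ show that $T$ has a $p$-fan.

To define~$T'$, take the triangles of~$S'$ other than the $az_jz_{j+1}$ with
$1\le j<p$, with $a$ renamed~$a_p$. The part left uncovered is the polygon
$a_p\cdots a_0z_1\cdots z_p$, which we fill with the zigzag of triangles
$$a_{j-1}a_jz_j\quad(1\le j\le p)\qquad\text{and}\qquad
a_jz_jz_{j+1}\quad(1\le j<p).$$
The former are bridges, with apexes $z_1,\dots,z_p$. The latter collapse to the
triangles $az_jz_{j+1}$, so $T'/I=S'$ holds.

As $y,z_1,\dots,z_p$ are distinct, Lemma~\ref{L:Key} gives~\eqref{E:Step}.
\end{proof}

\subsection{Iterating}

\begin{proof}[Proof of Proposition~\ref{P:Main}]
Put $q=\lceil n/p\rceil$, and write $n=p_1+\dots+p_q$ with
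$p=p_1\ge\dots\ge p_q\ge 1$.

In a $(p+2)$-gon, choose two adjacent vertices $y$ and~$a$. Let $S$ be the
triangulation whose diagonals all end at~$y$, and $S'$ the one whose diagonals
all end at~$a$. They have $p-1$ diagonals each and none in common. As a flip
removes only one diagonal, we have $\dist(S,S')\ge p-1$. Moreover, $S'$ has a
$p_1$-fan.

Now apply Lemma~\ref{L:Step} with the parameters $p_2,\dots,p_q$ in turn,
exchanging the two triangulations after each step. This is possible, as the
$p_i$-fan produced at one step contains the $p_{i+1}$-fan needed at the next. We
end with two triangulations of size~$n$ whose distance is at least
$$(p-1)+\sum_{i=2}^{q}(2p_i-1)=(p-1)+2(n-p)-(q-1)=2n-p-q.\qedhere$$
\end{proof}

\subsection{Limits of the argument}

Compared with~$2n$, the count loses about~$p$ in the initial pair and one unit
at each of the roughly $n/p$ steps. The square root comes from balancing these
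two losses. So the argument does not reach the exact value $2n-6$, for which we
refer to~\cite{Pou, DEW}.

\end{document}
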